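# The generic extension of an ergodic transformation: spectrum, mixing and factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an ergodic transformation T. We prove that the spectrum added by a generic extension of T is either purely singular or countable Lebesgue. The first case occurs exactly when some weighted Koopman operator over T has singular spectrum. Both cases occur among zero entropy transformations with countable Lebesgue spectrum. Hence generic extensions need not inherit Lebesgue spectrum, which answers a question of Ryzhikov. Hence also there is a zero entropy system over which every weighted operator has a Lebesgue component. We further prove that the generic extension is relatively mixing if and only if T is not partially rigid, which settles Schnurr's fixed-base question for every aperiodic ergodic base. Finally, the generic extension has no intermediate factor.

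## 1. Introduction

Let $T$ be an ergodic automorphism of a non-atomic standard probability space $(X,\mu)$, and let $Y=[0,1)$. The skew products
$$\hat T(x,y)=(Tx,S_xy),\qquad S:X\to \mathrm{Aut}(Y)\text{ measurable},$$
form a Polish space $\mathrm{Ext}(T)$ in the weak topology. "Generic" means "on a comeager set".

The *relative spectrum* of $\hat T$ is that of its Koopman operator on $L^2(X\times Y)\ominus L^2(X)$. The extension is *relatively mixing* if $\mathbb E(f\circ\hat T^n\cdot\bar g\mid X)\to0$ in $L^2$ for all bounded $f,g$ in that subspace.

### Previous results

Schnurr [S1] proved that, when the base is allowed to vary, a generic extension is relatively weakly mixing but not relatively mixing. In particular it has no intermediate nilfactor. Following Tao, he asked what happens over a fixed base [S1, Question 2]; see also [S2]. The following results are known over a fixed base.

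* Relative weak mixing is generic (Glasner and Weiss [GW]).
* Generic extensions preserve entropy and the Bernoulli, K and loosely Bernoulli properties. Over a K-system they are relatively mixing (Glasner, Thouvenot and Weiss [GTW]).
* If $T$ has positive entropy, the generic extension is isomorphic to $T$ and is relatively mixing (Austin, Glasner, Thouvenot and Weiss [AGTW], using the weak Pinsker theorem).
* Generic extensions preserve singular spectrum, mixing and partial rigidity (Ryzhikov [R1]).

Ryzhikov asked whether generic extensions preserve Lebesgue spectrum ([R1, §1], [R2, §5, Problem 5]), and whether they have intermediate factors [R1, §1].

### New results

A *weighted operator* over $T$ is an operator $V_\varphi f=\varphi\cdot f\circ T$ on $L^2(X)$, where $|\varphi|=1$. Say that $T$ is of **singular type** if some weighted operator over $T$ has singular spectrum (atoms are allowed). Otherwise say that $T$ is of **Lebesgue type**.

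**Theorem A (spectral dichotomy).**

1. If $T$ is of singular type, the generic extension has purely singular relative spectrum, and the generic weighted operator has singular spectrum.
2. If $T$ is of Lebesgue type, the absolutely continuous part of the relative spectrum of *every* $\hat T\in\mathrm{Ext}(T)$ is countable Lebesgue, and for generic $\hat T$ there is no singular part. The maximal spectral type of every weighted operator dominates Lebesgue measure, and generically it is equivalent to Lebesgue measure.

**Theorem B.**

1. Every $T$ of positive entropy is of Lebesgue type.
2. There is a zero entropy $T$ with countable Lebesgue spectrum that is of Lebesgue type.
3. There is a zero entropy $T$ with countable Lebesgue spectrum that is of singular type.

Part 1 is expected from [AGTW] and the Rokhlin–Sinai theorem, and comes out of our method at no cost. Part 2 shows that its converse fails: positive entropy is not characterized by the presence of a Lebesgue component in all weighted operators. Part 3 answers Ryzhikov's first question negatively.

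Recall that $T$ is *partially rigid* if there are $\alpha>0$ and $n_j\to\infty$ such that $\liminf_j\mu(A\cap T^{-n_j}A)\ge\alpha\mu(A)$ for all $A$.

**Theorem C (relative Rokhlin theorem).** The relatively mixing extensions are meager in $\mathrm{Ext}(T)$ if $T$ is partially rigid, and comeager otherwise.

The meager case also follows from [R1]. The other case is new. It contains the relative mixing theorems of [GTW] and [AGTW], and it covers every system with a nontrivial mixing factor. Its proof uses no entropy theory.

**Theorem D.** The generic extension of $T$ has no factor strictly between $X$ and $X\times Y$.

The main new tool is the determinant inequality of Section 4. It implies an uncertainty principle for a random set of times. It survives both independent concatenation and the passage to polynomially many words, so entropy can be removed while the uncertainty principle is kept.

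We use standard facts from [G] and [K], including Sinai's factor theorem, Kolmogorov's theorem that K-systems have countable Lebesgue spectrum, and the Kuratowski–Ulam theorem.

## 2. Cocycles

Write $\mathbb T=\mathbb R/\mathbb Z$, $e(\theta)=e^{2\pi i\theta}$, and $\mathbb U$ for the unit circle. We use three Polish groups $G$ of unitaries on a Hilbert space $H$:

* $\mathbb U$ acting on $\mathbb C$;
* $U(\ell^2)$ acting on $\ell^2$;
* $\mathrm{Aut}(Y)$, identified with its group of Koopman operators on $L^2_0(Y)$.

Let $L^0(G)$ be the Polish group of measurable maps $X\to G$, with convergence in measure. A *cocycle* $c\in L^0(G)$ defines a unitary $V=V_c$ on $L^2(X;H)$ by
$$Vf(x)=c(x)f(Tx).$$
We write $V^nf(x)=c_n(x)f(T^nx)$. The map $c\mapsto V_c$ is strongly continuous. For $G=\mathrm{Aut}(Y)$, the space $L^0(G)$ is $\mathrm{Ext}(T)$, and $V_c$ is the Koopman operator on $L^2(X\times Y)\ominus L^2(X)$.

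An element $J\in L^0(G)$, called a *gauge*, acts on $L^2(X;H)$ by multiplication. It acts on cocycles by
$$(J\cdot c)(x)=J(x)c(x)J(Tx)^{-1},\qquad\text{so that}\quad V_{J\cdot c}=JV_cJ^{-1}.$$

A *tower* with base $B$ and height $N$ is a disjoint union $R=\bigcup_{0\le t<N}T^tB$. Its *boundary* is $T^{N-1}B\cup(X\setminus R)$.

**Lemma 1** (conjugacy lemma, cf. [GW]). For all $c,c'$ and $\varepsilon>0$ there is $J$ with $\mu\{J\cdot c\ne c'\}<\varepsilon$.

*Proof.* Take a tower with boundary of measure less than $\varepsilon$. Put $J=I$ on $B$ and off $R$, and define $J(Tx)=c'(x)^{-1}J(x)c(x)$ up the tower. ∎

### Finite subgroups

For $G=\mathbb U$, let $G_k$ be the group of $2^k$-th roots of unity. For $G=\mathrm{Aut}(Y)$, let $G_k$ be the group of permutations of the dyadic intervals of rank $k$. It acts irreducibly on the space $H_k$ of mean-zero step functions of rank $k$. Since $\bigcup H_k$ is dense, $\bigcup G_k$ is irreducible on $L^2_0(Y)$.

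Fix refining finite partitions $\mathcal P_k$ generating the $\sigma$-algebra of $X$. Let $\Gamma_k$ be the finite group of $\mathcal P_k$-measurable maps $X\to G_k$. For both groups $G$, the increasing union $\bigcup\Gamma_k$ is dense in $L^0(G)$, and
$$\text{the commutant of }\textstyle\bigcup_k\Gamma_k\text{ on }L^2(X;H)\text{ is }L^\infty(X).\tag{1}$$
To see (1), let $A\in\mathcal P_l$. Average the elements of $\Gamma_k$ that are constant on $A$ and equal to $I$ off $A$. These averages converge strongly to $1_{X\setminus A}$. So an operator in the commutant commutes with $L^\infty(X)$, and is therefore a measurable field of operators on $H$. By irreducibility these operators are scalars.

### Spectral notation

Define $\sigma_{f,g}$ by $\langle V^nf,g\rangle=\int e(n\theta)\,d\sigma_{f,g}$, and let $d_{f,g}$ be the density of its absolutely continuous part. Put $\sigma_f=\sigma_{f,f}$ and $d_f=d_{f,f}$. A superscript indicates the cocycle. We have
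$$\|d_f-d_g\|_1\le\|\sigma_f-\sigma_g\|\le\|f-g\|\,(\|f\|+\|g\|).\tag{2}$$
Put
$$F_N(\theta)=N^{-1/2}\sum_{0\le t<N}e(-t\theta)V^t.$$
Then $\langle F_N(\theta)f,F_N(\theta)g\rangle$ is a Fejér mean of $\sigma_{f,g}$, so it converges a.e. to $d_{f,g}$.

Let $m_c:\mathbb T\to\{0,1,\dots,\infty\}$ be the multiplicity function of the absolutely continuous part of $V_c$. For a Borel set $\Theta$, we have $m_c\le k$ a.e. on $\Theta$ if and only if $\det(d_{f_i,f_j})=0$ a.e. on $\Theta$ for all $(k+1)$-tuples from a fixed countable dense set.

A *test function* is a continuous $q:\mathbb T\to[0,1]$. A finite measure $\sigma$ is singular if and only if for every $\varepsilon>0$ some test function satisfies $\int q\,d\theta<\varepsilon$ and $\int q\,d\sigma>\sigma(\mathbb T)-\varepsilon$. One may take $q$ to be a trigonometric polynomial.

**Lemma 2.** For a Borel set $\Theta\subset\mathbb T$ and an integer $k\ge0$, the set $\{c:m_c\le k\text{ a.e. on }\Theta\}$ is empty or a dense $G_\delta$.

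*Proof.* For each tuple, the integrals
$$\int_\Theta\min\big(1,\det(\langle F_Nf_i,F_Nf_j\rangle)\big)\,d\theta$$
are continuous in $c$ and converge as $N\to\infty$. The limit is zero if and only if for every $l$ some $N>l$ gives a value below $1/l$. So the set is $G_\delta$. It is gauge invariant, and Lemma 1 applies. ∎

Call $c$ *stable* if, for every $f$,
$$\|d^c_{Jf}-d^c_f\|_1\to0\quad\text{as}\quad\mu\{J\cdot c\ne c\}\to0 .$$

**Lemma 3.** The generic cocycle is stable.

*Proof.* By (2) and separability it suffices to treat one $f$. The map $c\mapsto d_f^c\in L^1(\mathbb T)$ is Borel, because it is a limit in measure of continuous maps. So its restriction to some dense $G_\delta$ set $C$ is continuous. By Kuratowski–Ulam, for generic $c\in C$ the set $\{J:J\cdot c\in C\}$ is dense.

Fix such a $c$ and $\varepsilon>0$. Choose an open $O\ni c$ with $\|d_f^{c'}-d_f^c\|_1\le\varepsilon$ for $c'\in O\cap C$. Since $d_f^{J\cdot c}=d^c_{J^{-1}f}$, the inequality $\|d^c_{J^{-1}f}-d^c_f\|_1\le\varepsilon$ holds on a dense subset of the open set $\{J:J\cdot c\in O\}$. By (2) it holds on all of that set. Finally, $\{J\cdot c\neq c\}=\{J^{-1}\cdot c\ne c\}$. ∎

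## 3. The spectral dichotomy

Given $c$ and a tower, put $W_t=1_BV^t$. For a bounded measurable field $J$ of operators on $H$, put
$$J^\sharp=\sum_{0\le t<N}W_t^*JW_t .$$
This is the field equal to $c_t(x)^{-1}J(x)c_t(x)$ at $T^tx$ for $x\in B$, and to $0$ off $R$. If $J$ is a gauge, then $J^\sharp+1_{X\setminus R}$ is a gauge that changes $c$ only on the boundary. Hence, for stable $c$ and every $f$,
$$\sup_{J\in L^0(G)}\|d_{J^\sharp f}-d_f\|_1\to0\quad\text{as }N\to\infty\text{ and }\mu(R)\to1.\tag{3}$$

**Lemma 4.** If $G=U(\ell^2)$ and $c$ is stable, then $m_c\in\{0,\infty\}$ a.e.

*Proof.* Choose $f$ with $d_f>0$ a.e. on $\{m_c>0\}$. Isometries of $\ell^2$ are strong limits of unitaries, so (3) also holds for constant isometries $J$.

Take isometries $U_1,\dots,U_k$ with orthogonal ranges. For $i\ne j$ and $|\zeta|=1$, the operator $(U_i+\zeta U_j)/\sqrt2$ is again an isometry. Polarization in (3) gives
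$$d_{U_i^\sharp f,\,U_j^\sharp f}\to\delta_{ij}\,d_f\quad\text{in }L^1.$$
Along a subsequence of towers the convergence holds a.e. So $m_c\ge k$ a.e. on $\{d_f>0\}$, for every $k$. ∎

**Lemma 5.** Let $G=\mathbb U$ or $\mathrm{Aut}(Y)$. If $c$ is stable and $m_c>0$ a.e., then $V_c$ has no singular part.

*Proof.* Let $P$ be the projection onto the singular subspace of $V$. We shall find a function $0\le\psi\le1$ on $\mathbb T$ such that
$$\|Pf\|^2=\lim_{N\to\infty}\int\psi(\theta)\|F_N(\theta)f\|^2\,d\theta\quad\text{for all }f.\tag{4}$$
This suffices. Apply (4) to an $f$ with $Pf=0$ and $d_f>0$ a.e. Fatou's lemma gives $\psi=0$ a.e., and then (4) gives $P=0$.

*Definition of $\psi$.* Fix a free ultrafilter. For a bounded operator $A$, let $\Phi(A)$ be the weak operator limit, along this ultrafilter, of
$$|\Gamma_k|^{-1}\sum_{J\in\Gamma_k}JAJ^{-1}.$$
By (1), $\Phi(A)\in L^\infty(X)$. The map $\Phi$ is positive, unital and an $L^\infty(X)$-bimodule map. For $g\in L^\infty(X)$ we have $V^ng=(g\circ T^n)V^n$, so $(g-g\circ T^n)\Phi(V^n)=0$. By aperiodicity, $\Phi(V^n)=0$ for $n\ne0$.

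Put $a_n=\int\Phi(PV^n)\,d\mu$. This sequence is positive definite. So is $\delta_{n0}-a_n=\int\Phi((I-P)V^n)\,d\mu$. Therefore $a_n=\int e(n\theta)\psi(\theta)\,d\theta$ for some $0\le\psi\le1$.

Let $\mathcal C$ be the closed convex hull, in the product of the weak operator topologies, of the sequences $(JPV^nJ^{-1})_{n\in\mathbb Z}$ with $J\in L^0(G)$. It contains $(\Phi(PV^n))_n$. It is invariant under conjugation by $V$, because $V$ normalizes $L^0(G)$ and commutes with $P$. By the ergodic theorem, $(a_nI)_n\in\mathcal C$.

*Proof of (4).* Fix $f$. Since $\|Pg\|^2=\|g\|^2-\int d_g$ for every $g$, (3) gives numbers $\eta_N\to0$ with the following property. For every tower of height $N$ with $\mu(R)\ge1-1/N$, and every gauge $J$, the number
$$\|P(J^{-1})^\sharp f\|^2=\sum_{s,t<N}\langle JPV^{s-t}J^{-1}W_tf,\,W_sf\rangle$$
is within $\eta_N$ of $\|Pf\|^2$. This bound passes to $\mathcal C$. So it holds for
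$$\sum_{s,t<N}a_{s-t}\langle1_BV^tf,V^sf\rangle .$$
Average over the towers with bases $B,TB,\dots,T^{N-1}B$. This replaces $1_B$ by $N^{-1}1_R$. Now let $\mu(R)\to1$ with $N$ fixed. The limit is $\int\psi\|F_Nf\|^2d\theta$, which proves (4). ∎

The next criterion will be used twice.

**Lemma 6.** Suppose that for every $g$ in a dense subset of $L^2(X)$ and every $\varepsilon>0$ there are $\varphi\in L^0(\mathbb U)$ with $\|\varphi-1\|_1<\varepsilon$ and a test function $q$ such that
$$\int q\,d\theta<\varepsilon,\qquad\int q\,d\sigma_g^\varphi>\tfrac12\|g\|^2-\varepsilon.\tag{5}$$
Then $T$ is of singular type.

*Proof.* By (2) the hypothesis holds for all $g$. Let $O(g,\varepsilon)$ be the open set of $\varphi$ that satisfy (5) for some $q$. These sets increase with $\varepsilon$, so each has the constant cocycle $1$ in its closure. Also $J\cdot O(J^{-1}g,\varepsilon)=O(g,\varepsilon)$. So the closure of $O(g,\varepsilon)$ contains every $J\cdot1$, and by Lemma 1 the set $O(g,\varepsilon)$ is dense.

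Choose $\varphi$ lying in $O(g,1/k)$ for all $k$ and all $g$ in a countable dense set. The singular projection $P$ of $V_\varphi$ then satisfies $\|Pg\|^2\ge\frac12\|g\|^2$ for all $g$. Hence $P=I$. ∎

**Lemma 7.** If $V_c$ has singular spectrum for some $c\in L^0(U(\ell^2))$, then $T$ is of singular type.

*Proof.* We use the Gaussian rounding behind the little Grothendieck inequality. Let $\gamma$ be a linear complex Gaussian process on $\ell^2$ with $\mathbb E\gamma(v)\overline{\gamma(w)}=\langle v,w\rangle$. For a unit vector $v$, put $u(v)=\gamma(v)/|\gamma(v)|$. Then $\mathbb E\,u(v)\overline{\gamma(w)}=\frac{\sqrt\pi}2\langle v,w\rangle$. Cauchy–Schwarz against $\gamma(\sum z_tv_t)$ gives
$$\mathbb E\Big|\sum z_tu(v_t)\Big|^2\ge\frac\pi4\Big\|\sum z_tv_t\Big\|^2\tag{6}$$
for all unit vectors $v_t$ and scalars $z_t$.

Fix a bounded $g$ and $\varepsilon>0$. By Lemma 1 we may assume $\mu\{c\ne I\}<\varepsilon/2$. Fix a unit vector $v\in\ell^2$. Choose a trigonometric polynomial test function $q$ with $\int q\,d\theta<\varepsilon$ and $\int q\,d\sigma^c_{gv}>\|g\|^2-\varepsilon$.

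For any cocycle, any bounded $f$ and any tower, expanding the square gives
$$\int q\,d\sigma_f=\int_B\int q(\theta)\Big\|\sum_{t<N}e(-t\theta)V^tf(x)\Big\|^2d\theta\,d\mu(x)+O\big(1/N+\mu(X\setminus R)\big).\tag{7}$$
The implied constant depends only on $q$ and $\|f\|_\infty$.

For $x\in B$ put $v_t=c_t(x)v$. Note that $v_{t+1}=v_t$ whenever $c(T^tx)=I$. Apply (6) with $z_t=e(-t\theta)g(T^tx)$ and integrate against $q$. We obtain $u_t(x)\in\mathbb U$, with $u_{t+1}=u_t$ whenever $c(T^tx)=I$, such that
$$\int q\,\Big|\sum z_tu_t\Big|^2d\theta\ge\frac12\int q\,\Big\|\sum z_tv_t\Big\|^2d\theta.$$
Since $1/2<\pi/4$, we can choose the $u_t(x)$ among the roots of unity, and hence measurably.

Define $\varphi(T^tx)=u_{t+1}(x)/u_t(x)$ for $x\in B$ and $t<N-1$, and $\varphi=1$ elsewhere. Then $\|\varphi-1\|_1<\varepsilon$. If the boundary is small enough, (7) applied to $c$ and to $\varphi$ gives (5). Lemma 6 finishes the proof. ∎

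**Proof of Theorem A.** Suppose $T$ is of singular type. By Lemma 2, $V_\varphi$ is singular for generic $\varphi$. For $n\ne0$, the map $\varphi\mapsto\varphi^n$ is a continuous surjective endomorphism of the Polish group $L^0(\mathbb U)$, so it is open. Thus for generic $\varphi$ all the operators $V_{\varphi^n}$, $n\neq0$, are singular. Their direct sum is the relative Koopman operator of the circle extension defined by $\varphi$. Lemma 2 for $G=\mathrm{Aut}(Y)$ now gives part 1.

Suppose $T$ is of Lebesgue type. Assume that some $c\in L^0(U(\ell^2))$ has $m_c\le k<\infty$ on a set $\Theta$ of positive measure. Replacing $c$ by $e(\alpha)c$ translates $m_c$ by $\alpha$. By Lemma 2, the generic cocycle has multiplicity at most $k$ on every rational translate of $\Theta$, hence a.e. By Lemmas 3 and 4 it is singular. This contradicts Lemma 7.

So $m_c=\infty$ a.e. for every unitary cocycle with infinite-dimensional fibre. This includes all extensions. It also includes the cocycles $\varphi I$, so $m_\varphi>0$ a.e. for every $\varphi\in L^0(\mathbb U)$. Lemmas 3 and 5 now give part 2. ∎

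## 4. An uncertainty principle that needs little randomness

For a positive semidefinite matrix $K$, put
$$\ell(K)=-\log\det(I-K)\ \text{ if }K<I,\qquad\ell(K)=\infty\ \text{ otherwise.}$$
Let $K$ be indexed by a set $\Lambda$ of size $N$, and write $K_C$ for its principal submatrix on $C\subset\Lambda$. Set $\ell(K_\emptyset)=0$. The *cost* of a set $A\subset\Lambda$ is
$$\kappa_K(A)=\min_{C\subset A}\big(|A\setminus C|+\ell(16K_C)\big)\in[0,N].$$
The *defect* of a probability measure $\nu$ on the subsets of $\Lambda$ is
$$D(\nu)=\sup_{0\le K<I}\Big(\int\kappa_K\,d\nu-\ell(K)\Big)\in[0,N].$$
It is a convex continuous function of $\nu$. The use of a spectral barrier in this definition is inspired by Batson, Spielman and Srivastava [BSS].

**Lemma 8.**

(a) If $|\Lambda|=1$ and $\nu\{A=\Lambda\}\le1/32$, then $D(\nu)=0$.

(b) $D(\nu_1\otimes\nu_2)\le D(\nu_1)+D(\nu_2)$.

(c) Let $\hat\nu$ be the empirical measure of $N^6$ independent samples from $\nu$. Then $D(\hat\nu)\le D(\nu)+3$ with probability tending to $1$ as $N\to\infty$, uniformly in $\nu$.

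*Proof.* (a) For $0\le k<1$ we have $\min(1,\ell(16k))\le32k\le32\,\ell(k)$.

(b) Let $\Lambda=\Lambda_1\sqcup\Lambda_2$, and let $0\le K<I$ be the Gram matrix of vectors $(v_t)_{t\in\Lambda}$. Put $S_C=\sum_{t\in C}v_tv_t^*$. This matrix has the same nonzero eigenvalues as $K_C$.

Let $M>S_{\Lambda_i}$ be any Hermitian matrix. Apply the definition of $D(\nu_i)$ to the Gram matrix of $(M^{-1/2}v_t)_{t\in\Lambda_i}$. For $A_i$ with law $\nu_i$, it gives a choice of $C_i\subset A_i$ such that $M>16S_{C_i}$ and
$$\mathbb E\big[|A_i\setminus C_i|-\log\det(M-16S_{C_i})\big]\le D(\nu_i)-\log\det(M-S_{\Lambda_i}).\tag{8}$$

Use (8) first with $i=1$ and $M=I-S_{\Lambda_2}$. The resulting $C_1$ satisfies $I-16S_{C_1}>S_{\Lambda_2}$. Now condition on $A_1$, which is independent of $A_2$, and use (8) with $i=2$ and $M=I-16S_{C_1}$. Take expectations and add the two inequalities. The terms $\log\det(I-16S_{C_1}-S_{\Lambda_2})$ cancel. With $A=A_1\cup A_2$ and $C=C_1\cup C_2$, we get
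$$\mathbb E\big[|A\setminus C|+\ell(16K_C)\big]\le D(\nu_1)+D(\nu_2)+\ell(K).$$

(c) Put $\eta=e^{-N}/(32N)$. We claim that $\|K-K'\|\le\eta$ implies $|\kappa_K-\kappa_{K'}|\le1$.

Let $C$ attain $\kappa_K(A)$. The eigenvalues of $I-16K_C$ lie in $(0,1]$ and have product at least $e^{-N}$. So each is at least $e^{-N}$. Therefore
$$I-16K'_C\ge\Big(1-\frac1{2N}\Big)(I-16K_C),$$
which gives $\ell(16K'_C)\le\ell(16K_C)+1$. The claim follows by symmetry.

The set $\{0\le K<I\}$ lies in the unit ball of a real normed space of dimension $N^2$. So it has an $\eta$-net of size $\exp O(N^3)$. For each $K'$ in the net, Hoeffding's inequality gives
$$\mathbb P\Big(\int\kappa_{K'}\,d\hat\nu>\int\kappa_{K'}\,d\nu+1\Big)\le e^{-2N^4}.$$
A union bound and the claim prove (c). ∎

**Proposition 9.** Let $E\subset X$ have measure $p>0$. Let $\nu_N$ be the law of $A(x)=\{0\le t<N:T^tx\in E\}$. If
$$\liminf_{N\to\infty}D(\nu_N)/N\le p/8,$$
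then $T$ is of Lebesgue type.

*Proof.* Fix a weighted operator $V$ and a test function $q$. Define an $N\times N$ matrix $Q$ by
$$\langle Qy,y\rangle=\int q(\theta)\Big|\sum_{t<N}e(-t\theta)y_t\Big|^2d\theta.$$
Then $0\le Q\le I$ and $\operatorname{tr}Q=N\int q$. For $K=Q/2$ we have $\ell(K)\le2\operatorname{tr}K=N\int q$. So there are sets $C(x)\subset A(x)$ with
$$Q_{C(x)}\le\tfrac18I,\qquad\int|A(x)\setminus C(x)|\,d\mu\le N\int q+D(\nu_N).$$

The vector $y(x)=(V^t1_E(x))_{t<N}$ has modulus $1$ on $A(x)$ and vanishes elsewhere. Splitting it over $C$ and $A\setminus C$ gives
$$\langle Qy,y\rangle\le\tfrac14|A|+2|A\setminus C|.$$
Integrate over $x$ and divide by $N$. The left side becomes $\int q\,\|F_N1_E\|^2d\theta$, which tends to $\int q\,d\sigma_{1_E}$. Hence
$$\int q\,d\sigma_{1_E}\le\frac p2+2\int q\,d\theta$$
for every test function $q$. The measure $\sigma_{1_E}$ has mass $p$, so it is not singular. ∎

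**Proof of Theorem B(1).** By Sinai's theorem there is a set $E$ with $0<\mu(E)\le1/32$ whose translates are independent. Lemma 8(a),(b) give $D(\nu_N)=0$, and Proposition 9 applies. ∎

## 5. The two zero entropy examples

### 5.1. A Polish space of processes

Let $\Sigma$ be $\{0,1\}$ or $\mathbb U^{\mathbb N}$, and let $\mathcal M$ be the set of shift-invariant probability measures on $\Sigma^{\mathbb Z}$. Fix a countable dense $\mathbb Q[i]$-subspace $\mathcal F\subset C(\Sigma^{\mathbb Z})$ of functions that depend on finitely many times. When $\Sigma=\mathbb U^{\mathbb N}$, we also require each to depend on finitely many circle coordinates. Write $f_t$ for $f$ shifted by $t$, and $\mu_N$ for the marginal of $\mu\in\mathcal M$ on $[0,N)$.

Let $s_f^\nu$ be the spectral measure of $f-\nu(f)$ under the shift. Say that $\nu_j\to\mu$ *spectrally* if $\nu_j\to\mu$ weakly and $\|s_f^{\nu_j}-s_f^\mu\|\to0$ for all $f\in\mathcal F$.

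Let $\mathcal A\subset\mathcal M$ consist of the measures for which every $s_f^\mu$ is absolutely continuous. With spectral convergence, $\mathcal A$ embeds as a closed subset of $\mathcal M\times L^1(\mathbb T)^{\mathcal F}$. So it is Polish.

Let $\mathcal A_\infty\subset\mathcal A$ consist of the measures with countable Lebesgue spectrum. These are mixing and non-atomic. The set $\mathcal A_\infty$ is $G_\delta$. Indeed, membership means that for each $k$ there are finitely many functions in $\mathcal F$ whose matrix of spectral densities has rank at least $k$ on a set of measure greater than $1-1/k$. For fixed $k$ this is an open condition.

We need two operations on processes. Smoothing spectral measures by a little added randomness is also the strategy of de la Rue and of [AFT]. For pairwise independence in zero entropy constructions, compare [F].

**Renewal.** Let $\nu\in\mathcal M$ and $0<\rho<1$. Cut each edge $\{t,t+1\}$ of $\mathbb Z$ independently with probability $1-\rho$. Give each resulting interval $\Lambda$ an independent sample $\omega^\Lambda$ of $\nu$, and put $\omega_t=\omega_t^\Lambda$ for $t\in\Lambda$. Let $\mathcal R_\rho\nu$ be the law of $\omega$.

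**Lemma 10.** If $\nu$ is not a point mass, then $\mathcal R_\rho\nu\in\mathcal A_\infty$. As $\rho\to1$, $\mathcal R_\rho\nu\to\nu$ weakly. If $\nu_j\to\mu\in\mathcal A$ spectrally and $\rho_j\to1$, then $\mathcal R_{\rho_j}\nu_j\to\mu$ spectrally.

*Proof.* Given a cut between $0$ and $n$, the processes $(\omega_t)_{t\le0}$ and $(\omega_t)_{t\ge n}$ are independent and have their unconditional laws. Such a cut exists with probability $1-\rho^n$. So the past tail is trivial. The one-coordinate marginal is that of $\nu$, so we have a nontrivial K-system. This proves the first assertion.

For $f\in\mathcal F$, put $\tilde f_t=f_t(\omega^\Lambda)-\nu(f)$, where $\Lambda$ is the interval containing $t$. This process is jointly stationary with $\omega$. Its spectral measure is $s_f^\nu*P_\rho$, where $P_\rho$ is the Poisson kernel. Also $f_0(\omega)=f_0(\omega^\Lambda)$, for $\Lambda\ni0$, outside an event of probability $O_f(1-\rho)$. Hence, uniformly in $\nu$,
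$$|\mathcal R_\rho\nu(f)-\nu(f)|=O_f(1-\rho),\qquad\|s_f^{\mathcal R_\rho\nu}-s_f^\nu*P_\rho\|=O_f(\sqrt{1-\rho}),$$
the second by (2). Convolution with $P_\rho$ is a contraction, and $s_f^\mu*P_\rho\to s_f^\mu$ in norm for $\mu\in\mathcal A$. The other assertions follow. ∎

**Concatenation.** Given a stationary sequence $(b_i)_{i\in\mathbb Z}$ of random words in $\Sigma^N$, concatenate them and shift by an independent uniform offset in $[0,N)$. This gives an element of $\mathcal M$.

**Lemma 11.** Let $\mu\in\mathcal A$. Along a sequence $N\to\infty$, let $\bar\nu_N$ be the concatenation of a stationary, pairwise independent sequence of words with common law $\nu_N$. Suppose that for every $f\in\mathcal F$,
$$|\nu_N(f_s)-\mu(f_s)|+|\nu_N(f_s\bar f_t)-\mu(f_s\bar f_t)|=o(1/N),\tag{9}$$
uniformly over those $s,t$ for which $f_s,f_t$ depend only on $[0,N)$. Then $\bar\nu_N\to\mu$ spectrally.

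*Proof.* Fix $f$. There is an interval $W\subset[0,N)$ of length $N-O_f(1)$ consisting of positions allowed in (9). Weak convergence follows at once.

Define a stationary process equal to $f_s(b_i)-\nu_N(f_s)$ at position $s\in W$ of block $i$, and to $0$ at the other positions. At time $0$ it is within $o(1)$ of $f-\bar\nu_N(f)$ in $L^2$. By pairwise independence, its spectral density is
$$\frac1N\sum_{s,t\in W}\operatorname{Cov}_{\nu_N}(f_s,f_t)\,e((t-s)\theta).$$
By (9), this differs uniformly by $o(1)$ from $|W|/N$ times the Fejér mean of order $|W|$ of $s_f^\mu$. These Fejér means converge to $s_f^\mu$ in norm. Now apply (2). ∎

### 5.2. Proof of Theorem B(2)

Take $\Sigma=\{0,1\}$ and identify words with sets. Put $p(\mu)=\mu\{\omega_0=1\}$ and
$$\mathcal D=\{\mu\in\mathcal A_\infty:\ \liminf_N D(\mu_N)/N<p(\mu)/8\}.$$
By Lemma 8, $\mathcal D$ contains the Bernoulli measure with $p=1/32$.

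*Claim: every $\mu\in\mathcal D$ is a spectral limit of elements of $\mathcal D$ whose entropies tend to $0$.*

Let $N\to\infty$ along a sequence with $D(\mu_N)/N\to\delta<p(\mu)/8$. Let $\nu_N$ be the empirical measure of $N^6$ independent samples from $\mu_N$. For the first $N$ functions $f\in\mathcal F$, Hoeffding's inequality bounds all the errors in (9) by $(\|f\|_\infty+\|f\|_\infty^2)N^{-2}$, outside an event of probability $O(N^3e^{-cN^2})$ with $c>0$. Together with Lemma 8(c), this lets us fix the samples so that (9) holds and
$$D(\nu_N)\le D(\mu_N)+3.$$

Let $\bar\nu_N$ be the concatenation of independent words with law $\nu_N$. By Lemma 11, $\bar\nu_N\to\mu$ spectrally. The entropy of $\bar\nu_N$ is at most $6\log N/N$.

Entropy is weakly upper semicontinuous on $\mathcal M$. So we can choose $\rho_N\ge1-N^{-2}$ such that $\lambda^N=\mathcal R_{\rho_N}\bar\nu_N$ has entropy less than $7\log N/N$. By Lemma 10, $\lambda^N\to\mu$ spectrally, and $\lambda^N\in\mathcal A_\infty$ for large $N$.

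It remains to bound the defect of $\lambda^N$ on a long interval $[0,L)$. Condition on the cuts and on the offset used in each renewal interval. The conditional law is a product of at most $L/N$ copies of $\nu_N$ and a law on the sites that lie in incomplete blocks. The expected number of such sites is at most $2N(1+(1-\rho_N)L)$. Convexity of $D$ and Lemma 8(b) give
$$\limsup_{L\to\infty}\frac{D((\lambda^N)_L)}L\le\frac{D(\nu_N)}N+\frac2N\le\delta+o(1).$$
Since $p(\lambda^N)\to p(\mu)$, we have $\lambda^N\in\mathcal D$ for large $N$. This proves the claim.

Now work in the closure of $\mathcal D$ in $\mathcal A$. For each $k$, the sets
$$\{\mu:h(\mu)<1/k\},\qquad\{\mu:D(\mu_N)<Np(\mu)/8\text{ for some }N>k\}$$
are open and dense in this closure. The set $\mathcal A_\infty$ is a dense $G_\delta$ in it. By Baire's theorem some $\mu$ lies in all of these sets. It has zero entropy and countable Lebesgue spectrum. By Proposition 9 it is of Lebesgue type. ∎

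### 5.3. Proof of Theorem B(3)

We start with a Kakeya-type fact, proved by category in the spirit of [Kö].

*There is a measurable $\beta:\mathbb T\to\mathbb T$ such that, for uniform $y$, the law of $\beta(y)+ky$ is singular for every $k\in\mathbb Z$.*

Indeed, by the test function criterion, the maps with singular law form a $G_\delta$ subset of $L^0(\mathbb T,\mathbb T)$. This set contains the finite-valued maps, so it is dense. Intersect its translates by the maps $y\mapsto ky$. Note that $\beta$ is not constant.

Take $\Sigma=\mathbb U^{\mathbb N}$. For $g\in\mathcal F$ and $\varepsilon>0$, let $\mathcal U(g,\varepsilon)$ be the set of $\nu\in\mathcal M$ for which some continuous $\varphi:\Sigma^{\mathbb Z}\to\mathbb U$ and some test function satisfy (5) and $\|\varphi-1\|_{L^1(\nu)}<\varepsilon$. This set is weakly open, because the Fourier coefficients of $\sigma_g^\varphi$ are integrals of continuous functions against $\nu$. We show that $\mathcal U(g,\varepsilon)\cap\mathcal A_\infty$ is dense in $\mathcal A$.

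Let $\mu\in\mathcal A$. Choose $b:\mathbb T\to\Sigma^N$ carrying Lebesgue measure to $\mu_N$. For $(x,y)$ uniform on $\mathbb T^2$, the words $b_i=b(x+iy)$ are stationary and pairwise independent. By Lemma 11 their concatenation converges spectrally to $\mu$ as $N\to\infty$.

This concatenation is a factor of the (non-ergodic) system on $\mathbb T^2\times\{0,\dots,N-1\}$ given by
$$(x,y,s)\mapsto(x,y,s+1)\ \text{ for }s<N-1,\qquad(x,y,N-1)\mapsto(x+y,y,0).$$
On this system put $\varphi=e(\beta(y))$ when $s=N-1$, and $\varphi=1$ otherwise. On the functions of the form $e(kx)u(y,s)$, the operator $V_\varphi^N$ is multiplication by $e(\beta(y)+ky)$. So $V_\varphi^N$ is singular, and hence so is $V_\varphi$.

Now overwrite the $N$-th circle coordinate of the concatenated process with the values of $\varphi$ along the orbit. Call the resulting law $\nu^N$. It has the following properties.

* It is not a point mass, because $\beta$ is not constant.
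* It converges spectrally to $\mu$, because each $f\in\mathcal F$ ignores the $N$-th circle coordinate for large $N$.
* It lies in $\mathcal U(g,\varepsilon)$ when $2/N<\varepsilon$. Indeed, $\varphi$ is now a coordinate function, $\|\varphi-1\|_1\le2/N$, and its weighted operator is a restriction of a singular one.

Choose $\rho_N\to1$ fast enough that $\mathcal R_{\rho_N}\nu^N\in\mathcal U(g,\varepsilon)$. By Lemma 10 these measures lie in $\mathcal A_\infty$ and converge spectrally to $\mu$. This proves density.

By Baire's theorem, some $\mu\in\mathcal A_\infty$ lies in every $\mathcal U(g,1/k)$. By Lemma 6 it is of singular type. By Theorem B(1) it has zero entropy. ∎

## 6. Relative mixing: proof of Theorem C

Let $G=\mathrm{Aut}(Y)$. Approximation by simple functions shows that $c$ is relatively mixing if and only if
$$\int|\langle c_n(x)v,w\rangle|\,d\mu\to0\tag{10}$$
for all $v,w$ in a countable dense set of unit vectors. We take this set inside $\bigcup H_k$.

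Suppose $T$ is partially rigid with constant $\alpha$. If $c=J\cdot1$ with $J\in\Gamma_k$, then $c_n(x)=J(x)J(T^nx)^{-1}$, so $\limsup_n\mu\{c_n=I\}\ge\alpha$. These cocycles are dense. So, for a fixed unit vector $v$, the cocycles with $\int|\langle c_nv,v\rangle|\,d\mu>\alpha/2$ for infinitely many $n$ form a dense $G_\delta$. None of them is relatively mixing.

Now suppose $T$ is not partially rigid. Fix $v,w$, a number $\varepsilon>0$ and a nonempty open set $O\subset L^0(G)$. It suffices to find a nonempty open subset of $O$ on which the upper limit of the integrals in (10) is at most $\varepsilon$.

Choose $k$ and $J_0\in\Gamma_k$ with $J_0\cdot1\in O$ and $v,w\in H_k$. Put $\delta=\varepsilon/(12\cdot4^k)$. Choose a tower with base $B$, height $M$ and $\mu(R)>1-\delta$, such that every cocycle agreeing with $J_0\cdot1$ off the boundary lies in $O$.

**Step 1: labels that rarely coincide.** Take partitions of $B$ into $r=4^j$ sets of equal measure, which refine as $j$ grows and separate points. For $x\in B$ and $t<M$, let $a(T^tx)\in\{1,\dots,r\}$ be the index of the set containing $x$. Put $a=0$ off $R$. We claim that for all large $j$,
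$$\limsup_n\mu\{x:a(x)=a(T^nx)\ne0\}<\delta.\tag{11}$$

The sets $E_j=\{(x,x'):a(x)=a(x')\ne0\}$ are finite unions of rectangles. They decrease to a subset of the union of the graphs of $T^i$, $|i|<M$. If the claim fails, then (11) fails for every $j$. So there are $n_l\to\infty$ such that the laws of $(x,T^{n_l}x)$ converge to a self-joining $\lambda$ with $\lambda(E_j)\ge\delta/2$ for every $j$.

Then $\lambda$ gives positive mass to the graph of some $T^i$. By ergodicity, its restriction to this graph is a positive multiple of the graph joining. So $T$ is partially rigid along $n_l-i$, a contradiction.

**Step 2: vectors with no approximate symmetries.** Let $d=2^j$, so that $r=d^2$. Write $y'\in(\mathbb Z/2)^k$ for the first $k$ binary digits of $y\in Y$, and $y''\in\{1,\dots,d\}$ for the next $j$ digits. The nontrivial characters $\chi(y')$ form an orthonormal basis of $H_k$.

Choose independent uniformly random maps $s_1,\dots,s_r:\{1,\dots,d\}\to(\mathbb Z/2)^k$. Let $h_a\in G$ be the involution that replaces $y'$ by $y'+s_a(y'')$. Put $h_0=I$. We claim that for large $j$ the maps can be chosen with the following property.

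(∗) For every $U\in G$ and all nontrivial $\chi,\chi'$ there is $C\subset\{1,\dots,r\}$, with $|C|\le2\delta r$, such that $|\langle Uh_b\chi,h_a\chi'\rangle|\le2\delta$ for all distinct $a,b\in\{1,\dots,r\}\setminus C$.

The vector $h_b\chi=\chi(y')\chi(s_b(y''))$ is a uniformly random normalized sign vector in a $d$-dimensional real space that depends only on $\chi$. The operator $U$ enters (∗) only through a real $d\times d$ contraction $A$. For fixed $A$ and $a\ne b$, Hoeffding's inequality gives
$$\mathbb P\big(|\langle Ah_b\chi,h_a\chi'\rangle|>\delta\big)\le2e^{-\delta^2d/2}.$$
These events are independent for disjoint pairs $\{a,b\}$.

Take a $\delta$-net of the contractions, of size at most $(3/\delta)^{d^2}$, and put $m=\lceil\delta r\rceil$. The probability that the event occurs for $m$ disjoint pairs, for some $\chi,\chi'$ and some $A$ in the net, is at most
$$4^k(3/\delta)^{d^2}\big(2r^2e^{-\delta^2d/2}\big)^m.$$
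This tends to $0$ as $j\to\infty$. Outside this event, for each $U,\chi,\chi'$, a maximal family of disjoint pairs violating the bound $2\delta$ has fewer than $m$ members. Its union is the required set $C$.

Fix $j$ and $h_1,\dots,h_r$ satisfying (11) and (∗).

**Step 3: an estimate uniform in $n$.** Put $J(x)=J_0(x)h_{a(x)}$. The label $a$ is constant along the columns of the tower, so $J\cdot1\in O$.

Let $\Delta(x)$ be the $\ell^1$ distance between the empirical distribution of $(a(T^tx))_{t<L}$ and the distribution of $a$. By the ergodic theorem we can fix $L$ with $\int\Delta\,d\mu<\delta$. Consider the cocycles $c=J\cdot c'\in O$ such that
$$\int\max_{a,\chi}\|c'_t(x)h_a\chi-h_a\chi\|\,d\mu<\delta/2\qquad(0\le t<L).\tag{12}$$
They form an open set containing $J\cdot1$. For such a $c'$ and fixed $\chi,\chi'$, put
$$Z_n(x,t)=\big|\langle c'_n(x)\,h_{a(T^{n+t}x)}\chi,\ h_{a(T^tx)}\chi'\rangle\big|\le1.$$
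The identity $c'_n(T^tx)=c'_t(x)^{-1}c'_n(x)c'_t(T^nx)$ and (12) give
$$\int|Z_n(T^tx,0)-Z_n(x,t)|\,d\mu<\delta\qquad\text{for all }n\text{ and }0\le t<L.\tag{13}$$

Apply (∗) with $U=c'_n(x)$, which does not depend on $t$. The proportion of $t<L$ with $a(T^tx)\in C\cup\{0\}$ is at most $3\delta+\Delta(x)$. The same holds with $T^nx$ in place of $x$. Therefore
$$\frac1L\sum_{t<L}Z_n(x,t)\le8\delta+\Delta(x)+\Delta(T^nx)+\frac1L\#\{t<L:a(T^tx)=a(T^{n+t}x)\ne0\}.$$
Integrating and using (11) and (13), we get $\limsup_n\int Z_n(x,0)\,d\mu\le12\delta$.

Finally, $J_0(T^nx)^{-1}v$ and $J_0(x)^{-1}w$ are unit vectors in $H_k$. Expanding them in characters bounds $|\langle c_n(x)v,w\rangle|$ by the sum of $Z_n(x,0)$ over all pairs $\chi,\chi'$. So the upper limit in (10) is at most $12\cdot4^k\delta=\varepsilon$. ∎

## 7. Intermediate factors: proof of Theorem D

We use the classical method of essential values [Sch]. Let $G=\mathrm{Aut}(Y)$. For an element $\gamma x=T^{n(x)}x$ of the full group of $T$, put $c_\gamma(x)=c_{n(x)}(x)$. The map $c\mapsto c_\gamma$ is continuous.

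Fix $U\in\bigcup G_k$, an integer $l$, and an open neighbourhood $\mathcal N$ of the constant map $U$ in $L^0(G)$. Consider the open set of $c$ such that $c_\gamma\in\mathcal N$ for some $\gamma$ that preserves each atom of $\mathcal P_l$. We show that it is dense.

It suffices to approximate $J_0\cdot1$, where $J_0\in\Gamma_k$, $k\ge l$ and $U\in G_k$. Take a tower with small boundary. Split each of its $\mathcal P_k$-name columns into $|G_k|$ equal subcolumns, and split the part of each atom outside the tower in the same way. This gives a map $h:X\to G_k$ that is uniformly distributed on each atom of $\mathcal P_k$ and satisfies $h\circ T=h$ off the boundary.

Put $J=J_0h$. Then $c=J\cdot1$ is close to $J_0\cdot1$, and $J$ is uniformly distributed on each atom. By ergodicity, some $\gamma$ in the full group maps $A\cap\{J=U'\}$ onto $A\cap\{J=U^{-1}U'\}$ for all $A\in\mathcal P_k$ and $U'\in G_k$. Then $c_\gamma(x)=J(x)J(\gamma x)^{-1}=U$. This proves density.

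So the generic $c$ has the following property. For every $U\in\bigcup G_k$ there are $\gamma_l$, preserving each atom of $\mathcal P_l$, with $c_{\gamma_l}\to U$ in measure.

Let $\mathcal B$ be an intermediate factor of such an extension. The projection onto $L^2(\mathcal B)\ominus L^2(X)$ commutes with $L^\infty(X)$ and with $V_c$. So it is a field of projections $\Pi(x)$ on $L_0^2(Y)$ satisfying
$$\Pi(x)c_\gamma(x)=c_\gamma(x)\Pi(\gamma x)$$
for every $\gamma$ in the full group. Since the partitions $\mathcal P_l$ generate, the matrix coefficients of $\Pi\circ\gamma_l$ converge in measure to those of $\Pi$. Passing to the limit gives $\Pi(x)U=U\Pi(x)$ a.e.

By irreducibility, $\Pi(x)\in\{0,I\}$. By ergodicity, $\Pi$ is constant. So $\mathcal B$ is either the base or the whole extension. ∎
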